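# Reducing the Classification of Self-Equivalent Quadratic APN Functions of $\mathbb F_2^{10}$ to Five Searches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellini classified the quadratic APN functions of $\mathbb F_2^{10}$ with a linear self-equivalence of prime order, apart from one open type. His proof lists 299 types, excludes 280 by machine-checked criteria, and searches 18. We replace the list, the 280 exclusions and 13 of the searches by a proof that can be checked by hand. The main new tool is a parity formula: an alternating map of $\mathbb F_2^n$ is APN only if a sum of determinants over Hamiltonian cycles is nonzero. We do not obtain an independent proof of the whole classification. Five of Bellini's searches remain as inputs, and they account for most of his computing time.

## I. Introduction

A function $F\colon\mathbb F_2^n\to\mathbb F_2^n$ is *almost perfect nonlinear* (APN) if each derivative $x\mapsto F(x+a)+F(x)$ with $a\ne0$ is two-to-one [1]. Quadratic APN functions are hard to find in dimension ten, so one usually imposes a symmetry. Bellini [2] sorted the symmetries of prime order into 299 types and proved the following.

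**Theorem 1** (Bellini, computer-assisted). *Suppose that a quadratic APN function of $\mathbb F_2^{10}$ has a linear self-equivalence of prime order whose type is not 64. Then it lies in one of 29 EA-classes: the 25 earlier classes considered in [2], and four classes found there. Every one of the 29 occurs in a type different from 64.*

### A. Contributions

Our result concerns the six types of Table I. We keep the numbering of [2], but our proof does not use its list.

**Table I.** The six remaining types of self-equivalence $(A,B)$.

| Type | Order | Description |
|---|---|---|
| 24 | 2 | $A+I$ and $B+I$ have rank 5 |
| 47 | 3 | $A$ and $B$ have fixed spaces of dimension 4 |
| 64 | 3 | $A$ fixes no nonzero vector, and $B=I$ |
| 73 | 5 | $A$ and $B$ have fixed spaces of dimension 2 |
| 129 | 11 | $A$ and $B$ are irreducible |
| 176 | 31 | $A=\operatorname{diag}(\zeta,\zeta)$ and $B=\operatorname{diag}(\zeta^3,\zeta^5)$ on $\mathbb F_{32}^2$ |

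**Theorem 2.** *Let $F$ be a quadratic APN function of $\mathbb F_2^{10}$ with a self-equivalence $(A,B)$ of prime order. If the type of $(A,B)$ is not in Table I, then its order is 31, and $F$ is EA-equivalent to $X^3$ or $X^9$ on $\mathbb F_{1024}$, or to one of*
$$(xy,\;x^3+xy^2+y^3),\qquad (xy,\;x^5+xy^4+y^5),\qquad (x^6+xy,\;y^{20}+x^2y)$$
*on $\mathbb F_{32}^2$. In that case $F$ also has a self-equivalence of type 73.*

The proof uses no computer. It contains two short tables of explicit solutions, which can be checked with the Appendix.

### B. What remains computational

Theorem 1 follows from Theorem 2 and the searches of [2] in types 24, 47, 73, 129 and 176. We have neither replaced nor repeated these five searches. So Theorem 2 is unconditional, but our proof of Theorem 1 depends on them. Three of them took about 33,400 of the 36,400 core-hours reported in [2]. The gain is therefore in what a reader must verify or trust, and hardly in running time.

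### C. Related work

The division into types is due to Beierle, Brinkmann and Leander [3], [4]. Three arguments of Section IV come from [2, Sec. IV]: the use of derivatives as intertwiners, the use of Chevalley's theorem in order three, and the degeneracy argument over $\mathbb F_4$. We prove them again in the form we need. Corollary 6(ii) is known [2], [4].

The functions $(xy,f)$ in Section V-A are Carlet's [5], and Göloğlu and Kölsch determined their equivalences [6]. We write $f$ in the determinantal form of [7], [8]. For two types we quote a theorem of Göloğlu [9].

We have not seen Theorem 5 elsewhere, but its background is classical. A quadratic APN function is a linear section of a Grassmannian without rational points [10]. Our invariant plays the role of the Hasse–Witt invariant in Katz's congruence for point counts [11]. Reading nonvanishing conditions as colorings is the viewpoint of Crapo and Rota [12]. None of these results is needed below.

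### D. Organization

Section II fixes notation, and Section III proves the parity formula. Section IV treats all cases except those of orders 31 and 17, which occupy Sections V and VI. Section VII proves the two theorems.

## II. Preliminaries

Let $F\colon V\to W$ be quadratic, with $\dim V=\dim W=n$. Its polar form
$$\beta(x,y)=F(x+y)+F(x)+F(y)+F(0)$$
is alternating and determines $F$ up to an affine map. The value $\beta(x,y)$ at independent vectors depends only on the plane that they span. We call this a *zero plane* if the value is $0$. Then $F$ is APN exactly when there is no zero plane, that is, when $\beta_a=\beta(a,\cdot)$ has kernel $\{0,a\}$ for all $a\neq0$. The image of $\beta_a$ is then a hyperplane, which gives the first lemma.

**Lemma 3.** *If $F$ is APN, $a\ne0$, and $\ell\colon W\to W'$ is linear and onto, then $\ell\beta_a$ has rank at least $\dim W'-1$.*

A *self-equivalence* is a pair of invertible linear maps with $\beta(Ax,Ay)=B\beta(x,y)$. Its *type* is its class under separate conjugation of $A$ and $B$ and under passing to another generator of the same group. Invertible linear changes of input and output preserve the EA-class, and we use them freely.

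Let $\zeta\in\mathbb F_{2^d}$ have odd prime order $p$. A copy of $\mathbb F_{2^d}$ on which $A$ or $B$ acts as $\zeta^r$ has *weight* $r$. Every $\mathbb F_2$-bilinear map of $\mathbb F_{2^d}$ is uniquely of the form $\sum c_{ij}x^{2^i}y^{2^j}$. Comparing coefficients gives the second lemma.

**Lemma 4.** *An equivariant bilinear map with arguments of weights $r,r'$ and values of weight $s$ has $c_{ij}=0$ unless $2^ir+2^jr'\equiv s\pmod p$.*

An alternating map of one copy has $c_{ii}=0$ and $c_{ij}=c_{ji}$. So it is the polar form of a combination of the monomials $x^{2^i+2^j}$ with $i\ne j$.

## III. A Parity Formula

Let $k$ be a field of characteristic two, and let $n\ge3$. Let $\beta\colon k^n\times k^n\to k^n$ be alternating, and fix an input basis $e_1,\dots,e_n$. Put
$$H(\beta)=\sum_{C}\det\bigl(\beta(e_i,e_j)\bigr)_{ij\in C}.$$
Here $C$ runs over the undirected Hamiltonian cycles on $\{1,\dots,n\}$, and each edge gives one column. The order of the columns is irrelevant in characteristic two.

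**Theorem 5.**

1. *For $k=\mathbb F_2$, the number of zero planes is congruent to $1+H(\beta)$ modulo 2.*
2. *For every $k$, changing the input basis by a matrix $T$ multiplies $H(\beta)$ by $(\det T)^2$.*

*Proof.* (1) For a plane $P=\langle x,y\rangle$, put $p_{ij}=x_iy_j+x_jy_i$. Modulo 2, the number of zero planes is
$$\sum_P\prod_{r=1}^n\Bigl(1+\sum_{i<j}\beta(e_i,e_j)_r\,p_{ij}\Bigr).$$
Each term of the expanded product selects at most $n$ edges $ij$, which form a graph $G$ on $\{1,\dots,n\}$. Summing over $P$ multiplies its coefficient by the number $N(G)$ of planes with $p_{ij}=1$ on all edges of $G$. The total number of planes is odd, so the empty graph contributes 1.

Suppose that $G$ has an edge. We have $p_{ij}=1$ exactly when $(x_i,y_i)$ and $(x_j,y_j)$ are distinct and nonzero. A plane has six ordered bases. So $6N(G)$ is a product over the components of $G$. An isolated vertex contributes 4. Any other component contributes its number of proper 3-colorings, which is a multiple of 6. Hence $N(G)$ is even unless $G$ is connected.

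If $G$ is connected and has a leaf, deleting the leaf halves the number of colorings and leaves at least one edge. So $N(G)$ is again even. The only remaining graphs are the Hamiltonian cycles. For these $N(G)=(2^{n-1}+(-1)^n)/3$ is odd. The terms belonging to one cycle add up to a permanent, which equals the determinant modulo 2.

(2) Each vertex lies on two edges of a cycle, so the claim holds for diagonal $T$. It remains to treat $e_1\mapsto e_1+te_2$.

A Hamiltonian cycle consists of two paths from 1 to 2. Expand the two columns that contain $e_1$. Each new term is given by a cycle and a nonempty set of its two paths. In each chosen path the initial vertex 1 is replaced by 2, and a factor $t$ appears. Thus every chosen path becomes a closed walk at 2.

If such a walk has one edge, a column is zero. If it has two edges, two columns are equal. Otherwise each chosen path has at least two inner vertices. Take the chosen path with the smallest inner vertex, and reverse the order of its inner vertices. This gives a different cycle and the same columns. So the remaining new terms cancel in pairs. ∎

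The *graph* of $\beta$ in a basis joins $i$ and $j$ when $\beta(e_i,e_j)\ne0$.

**Corollary 6.** *Let $F\colon V\to W$ be quadratic and APN, with $n\ge3$.*

(i) *For every extension $k$ of $\mathbb F_2$ and all bases of $V\otimes k$ and $W\otimes k$, we have $H(\beta)\neq0$. In particular, the graph of $\beta$ is Hamiltonian.*

(ii) *If $D\subseteq V$ is a subspace of dimension $d\ge3$, then $\beta(D,D)$ spans a space of dimension at least $d$.*

*Proof.* Theorem 5 gives (i), since a change of output basis multiplies $H$ by a nonzero determinant. If (ii) failed, we could regard $\beta|_D$ as a map into a proper subspace of $\mathbb F_2^d$. Then $H(\beta|_D)=0$, so $D$ would contain a zero plane. ∎

## IV. Excluding Types by Proof

From now on $n=10$, $F$ is APN, and $(A,B)$ has prime order $p$. The values of $\beta$ span $W$, so $A=I$ would force $B=I$. Hence $A\ne I$.

Put $Z=\operatorname{Fix}(A)$. Then $\beta(Z,Z)\subseteq\operatorname{Fix}(B)$, and
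$$\beta_zA=B\beta_z\qquad(z\in Z).\tag{1}$$

### A. Involutions

**Proposition 7.** *If $p=2$, the type is 24.*

*Proof.* Let $A+I$ and $B+I$ have ranks $k$ and $l$, so $1\le k\le5$. Corollary 6(ii) applied to $Z$ gives $10-l\ge10-k$.

Take a nonzero $a\in\operatorname{Im}(A+I)\subseteq Z$. By (1), $\beta_a(Z)\subseteq\operatorname{Im}(B+I)$. Therefore $9-k\le l\le k$, and so $k=5$.

Now $Z=\operatorname{Im}(A+I)$, so $\beta(Z,Z)\subseteq\operatorname{Im}(B+I)$. Corollary 6(ii) gives $l=5$. ∎

### B. Odd order with fixed vectors

For odd $p$, the nontrivial irreducible summands of $V$ have dimension $d=\operatorname{ord}_p(2)\le10$. So $p$ is one of $3,5,7,11,17,31,73,127$, with $d=2,4,3,10,8,5,9,7$ respectively.

**Proposition 8.** *Let $p$ be odd and $Z\ne0$. Then $A$ and $B$ are conjugate. Either the type is 47 or 73, or $p=17$ and $\dim Z=2$.*

*Proof.* For nonzero $z\in Z$, the equivariant map $\beta_z$ has a kernel and a cokernel of dimension one. The action on both is trivial. By Maschke's theorem $V\cong W$, so we may take $B=A$.

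Write $V=Z\oplus U$, with $U$ invariant. Let $U'$ be a nonzero isotypic part of $U$, and take a nonzero $u\in U'$. By (1), $\beta_u$ embeds $Z$ in $U'$. Hence
$$\dim Z\le\dim U'.\tag{2}$$

Suppose that $d$ is odd and $U$ is isotypic. Then $-1$ is not a power of 2 modulo $p$. Let $\ell$ be the projection on $Z$ along $U$. Lemma 4 and (1) give $\ell\beta(U,V)=0$. Lemma 3 forces $\dim Z=1$. But then $\ell\beta=0$, against Corollary 6(ii). This excludes $p=31,73,127$, and $p=7$ when $U$ is isotypic.

By (2), the remaining possibilities for $(p,\dim Z)$ are
$$(3,2),\quad(3,4),\quad(5,2),\quad(7,1),\quad(17,2).$$
We must exclude the first and the fourth.

*Case $(3,2)$.* On $U$ we have $A^2=A+I$. So $\beta(x,Ax)$ is fixed by $A$, and it is nonzero for nonzero $x\in U$. This gives two quadratic forms in eight variables with no nontrivial common zero. That contradicts Chevalley's theorem [13, Cor. 6.6].

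*Case $(7,1)$.* For a suitable $\zeta$, we have $U=\mathbb F_8^2\oplus\mathbb F_8$ with weights $1,1,-1$. Let $\rho$ be the projection on $\mathbb F_8^2$. By Lemma 4 there are $\alpha,\delta_1,\delta_2\in\mathbb F_8^2$ with
$$\rho\beta(u,u')=\det(u,u')^4\alpha,\qquad \rho\beta(u,v)=v\,(u_1^2\delta_1+u_2^2\delta_2)$$
for $u,u'\in\mathbb F_8^2$ and $v\in\mathbb F_8$. Choose a nonzero $\mathbb F_8$-linear form $\lambda$ with $\lambda(\alpha)=0$. Then choose $u\ne0$ with $u_1^2\lambda(\delta_1)+u_2^2\lambda(\delta_2)=0$. The map $\lambda\rho\beta_u$ vanishes on $U$, so its binary rank is at most one. Lemma 3 requires rank at least two. ∎

### C. Odd order without fixed vectors

**Proposition 9.** *Let $p$ be odd and $Z=0$. Then the type is 64 or 129, or $p=31$.*

*Proof.* Since $d$ divides 10, we have $p\in\{3,11,31\}$.

Let $p=3$, so that $V=\mathbb F_4^5$ has weight 1. If $B\ne I$, there is an equivariant surjection $\ell$ from $W$ to a copy of $\mathbb F_4$ of weight 1. By Lemma 4, $\ell\beta$ is the square of an $\mathbb F_4$-bilinear alternating form. Such a form is degenerate in dimension five. A nonzero vector of its radical contradicts Lemma 3.

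Let $p=11$. Then $A$ has ten distinct eigenvalues. If $B=I$, the graph of $\beta$ in an eigenbasis joins only inverse eigenvalues, so it is not Hamiltonian. Hence $B$ has order 11, and both maps are irreducible. ∎

## V. Order 31

Write $V=W=\mathbb F_{32}^2$ and $F=(f(x,y),g(x,y))$. We may give $x$ weight 1, and $y$ some weight $r$. Squaring a coordinate doubles its weight, and exchanging $x$ and $y$ inverts $r$. Since $(\mathbb Z/31)^*/\langle2\rangle$ is cyclic of order six, we may assume $r\in\{1,3,5,-1\}$.

Likewise, we may take the weights of $f$ and $g$ in $\{0,1,3,5,7,11,15\}$. By Lemma 4, each is a combination of the monomials in one cell of Table II. Empty cells mean that no monomial occurs.

**Table II.** Quadratic monomials by weight.

| Weight | $r=1$ | $r=3$ | $r=5$ | $r=-1$ |
|---|---|---|---|---|
| 0 | | | | $(xy)^{2^i}$ |
| 1 | $(xy)^{16}$ | $(xy)^8$ | | $x^2y$ |
| 3 | $x^3,x^2y,xy^2,y^3$ | $x^3$ | $x^3,(xy)^{16}$ | $x^3,x^4y$ |
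| 5 | $x^5,x^4y,xy^4,y^5$ | $x^5,y^{12},x^2y$ | $x^5,x^{16}y^4$ | $x^5$ |
| 7 | | $x^4y,xy^2$ | $y^{20},x^2y$ | $y^{24},x^8y$ |
| 11 | | $x^8y$ | $xy^2,x^2y^8$ | $y^{20}$ |
| 15 | | $y^5$ | $y^3$ | $x^{16}y$ |

We use two rules.

- **(R1)** $F$ contains a monomial in $x$ alone and a monomial in $y$ alone. Otherwise $\beta$ vanishes on a coordinate axis.
- **(R2)** Each of $f$ and $g$ involves both variables. This follows from Lemma 3.

Throughout, $\xi$ is a root of $X^5+X^2+1$.

### A. The case $r=1$

By the two rules, the weights of $f,g$ are $(1,3)$, $(1,5)$, $(3,3)$, $(5,5)$ or $(3,5)$, up to order. The last pair is type 176. For equal weights we use the following case of [9, Thm. 1.1].

> Let $q\in\{2,4\}$, and let $f,g$ be $\mathbb F_{32}$-linear combinations of $x^{q+1},x^qy,xy^q,y^{q+1}$. If $(f,g)$ is APN, it is linearly equivalent to $X^3$ when $q=2$, and to $X^{36}=(X^9)^4$ when $q=4$.

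In the other two cases we may take $f=xy$, whose polar form is the determinant. Write $g(v)=\det(v,Tv)$, where $T$ is semilinear for $t\mapsto t^q$ and $q\in\{2,4\}$. Since
$$\beta(v,tv)=\bigl(0,(t+t^q)g(v)\bigr),$$
the form $g$ has no nontrivial zero. In particular $T$ is invertible.

The order of $\mathrm{GL}(2,32)$ is prime to 5. So the coordinatewise Frobenius map generates a Sylow 5-subgroup of $\Gamma\mathrm L(2,32)$. After a linear change of basis, the 5-part of $T$ is a generator of this subgroup. The part of $T$ of order prime to 5 is linear and commutes with it, so its matrix is binary.

The change of basis only rescales the determinant. Thus we may assume that $g$ has binary coefficients. Then $g(1,0)=g(0,1)=g(1,1)=1$. Up to exchanging $x$ and $y$, this gives
$$F=(xy,\;x^{q+1}+xy^q+y^{q+1}).$$

### B. The case $r=3$

**Proposition 10.** *No APN function has $r=3$.*

*Proof.* By the two rules we may assume
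$$f=ax^5+by^{12}+cx^2y,\qquad ab\neq0,$$
and $g$ has weight 1, 5, 7 or 11.

Extend scalars to $\mathbb F_{32}$. Use the coordinates $x_i,y_i,f_i,g_i$, for $i\in\mathbb Z/5$, that extend the $2^i$-th powers of $x,y,f,g$. The three monomials of $f_i$ give the edges
$$x_ix_{i+2},\qquad y_{i+2}y_{i+3},\qquad x_{i+1}y_i.\tag{3}$$
So $x^5$ and $y^{12}$ give a pentagram and a pentagon. Every mixed monomial gives a perfect matching between them.

*Case 1: at most one mixed monomial occurs in $F$.* Then the graph of $\beta$ is contained in the Petersen graph, which is not Hamiltonian. This contradicts Corollary 6(i). It covers the case where $g$ has weight 5.

*Case 2: $g=dx^4y+exy^2$ with $de\ne0$.* We show that $H(\beta)=0$. The edges of $g_i$ are $x_{i+2}y_i$ and $x_iy_{i+1}$. These ten edges form a 10-cycle.

A Hamiltonian cycle contributes to $H$ only if it uses exactly one edge of each $f_i$ and each $g_i$. Consider such a cycle. Let $\mathsf a_i,\mathsf b_i,\mathsf c_i\in\{0,1\}$ record which edge of (3) it uses. The $x$-vertices and the $y$-vertices have equal total degree. So $\sum\mathsf a_i=\sum\mathsf b_i\le2$.

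The set $\{x_i,y_i,y_{i-1}\}$ contains exactly one end of each edge of $g_i$, $g_{i-1}$ and $g_{i-2}$. It meets no other $g$-edge. So the chosen $f$-edges also have three ends in it:
$$\mathsf a_i+\mathsf a_{i-2}+2\mathsf c_{i-1}+\mathsf c_i+\mathsf b_{i-2}+2\mathsf b_{i-3}+\mathsf b_{i-4}=3.$$
Substituting $\mathsf a=1-\mathsf b-\mathsf c$ and reducing modulo 2 gives
$$\mathsf c_j\equiv1+\mathsf b_{j-2}+\mathsf b_{j+2}.$$
If $\mathsf b_j=1$, then $\mathsf c_j=0$, so exactly one of $\mathsf b_{j\pm2}$ is 1. Up to rotation, the support of $\mathsf b$ is therefore empty or $\{0,2\}$. The chosen $f$-edges are, respectively,
$$\{x_{i+1}y_i\}_{i\in\mathbb Z/5}\qquad\text{or}\qquad\{x_3x_0,\;x_4x_1,\;y_2y_3,\;y_4y_0,\;x_2y_1\}.$$

Both sets are perfect matchings. So the chosen $g$-edges form one of the two perfect matchings of their 10-cycle. Both choices do give Hamiltonian cycles. For the first set this is clear. For the second set the cycles are
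$$x_2y_1x_3x_0y_3y_2x_4x_1y_4y_0\qquad\text{and}\qquad x_2y_1x_0x_3y_4y_0x_4x_1y_2y_3.$$
The two choices contribute factors $d^{31}=1$ and $e^{31}=1$, and so they cancel.

*Case 3: $c\ne0$ and $g$ is a single monomial.* After scaling and squaring $g$, we have $g=x^{2^k}y$ with $k\in\{0,2,3,4\}$. Take $s\notin\mathbb F_2$ and $t=s^{2^k}$. The plane spanned by $(1,m)$ and $(s,tm)$ is a zero plane if
$$a(s+s^4)+c(t+s^2)m+b(t+t^2)^4m^{12}=0.$$
After rescaling $m$, this reads $1+\mu+\Theta\mu^{12}=0$, where
$$\Theta=\frac{a^{11}b}{c^{12}}\cdot\frac{(s+s^4)^{11}(t+t^2)^4}{(t+s^2)^{12}}.$$

For $\mu=\xi^3,\xi^5,\xi^7,\xi^{11},\xi^{15}$, the value of $(1+\mu)/\mu^{12}$ is $\xi^{24},\xi^4,1,\xi^{11},\xi^{30}$. By squaring, the equation has a root unless $\log_\xi\Theta$ lies in
$$E=\{5,7,9,10,14,18,19,20,25,28\}.$$

For $s=\xi$ and $k=0,2,3,4$, the second factor of $\Theta$ is $\xi^{-8},\xi^{-8},\xi,\xi^2$. Let $s$ run over the conjugates of $\xi$. Then $\log_\xi\Theta$ runs over a translate of $\pm\{1,2,4,8,16\}$. Such a translate contains $j,\,j+\epsilon,\,j+3\epsilon,\,j+7\epsilon$ for some $j$ and some sign $\epsilon$.

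Suppose that all four lie in $E$. If $\epsilon=1$, then $j\in\{9,18,19\}$, but $12,21,22\notin E$. If $\epsilon=-1$, then $j\in\{10,19,20\}$, but $3,16,17\notin E$. So some conjugate of $\xi$ gives a zero plane. ∎

### C. The cases $r=5$ and $r=-1$

The two rules leave the weights $(3,7)$ and $(5,7)$ for $r=5$, and $(3,7)$ for $r=-1$. They also force all four coefficients to be nonzero. Raise $f$ and $g$ to suitable powers of two, and rescale $y$, $f$ and $g$. We reach one of
$$\begin{aligned}
F_1&=(x^6+xy,\;\theta y^{20}+x^2y),\\
F_2&=(x^9+x^4y,\;\theta y^{20}+x^2y),\\
F_3&=(x^3+x^4y,\;\theta y^3+xy^4),
\end{aligned}$$
with $\theta\ne0$. The parameters $\theta$ and $\theta^2$ give equivalent functions, so each family has seven cases.

**Table III.** An entry $(h;i,j)$ means that $(1,\xi^i)$ and $(\xi,\xi^j)$ span a zero plane when $\theta=\xi^h$.

| $\theta$ conjugate to | $F_1$ | $F_2$ | $F_3$ |
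|---|---|---|---|
| $1$ | – | (0; 4, 1) | (0; 2, 20) |
| $\xi$ | (1; 4, 10) | (4; 20, 10) | (4; 4, 27) |
| $\xi^3$ | (6; 7, 25) | (17; 5, 22) | (3; 21, 15) |
| $\xi^5$ | (18; 1, 4) | (20; 1, 6) | (10; 0, 28) |
| $\xi^7$ | (14; 0, 28) | (28; 0, 15) | (19; 1, 18) |
| $\xi^{11}$ | (26; 3, 2) | (21; 12, 7) | (21; 8, 3) |
| $\xi^{15}$ | (27; 10, 17) | (30; 2, 5) | (15; 3, 30) |

Each entry is checked by two equations:
$$\begin{aligned}
F_1:&\quad \xi^j=\xi^7+\xi^{i+1}, &&\theta(\xi^{16i+4j}+\xi^{4i+16j})=\xi^j+\xi^{i+2},\\
F_2:&\quad \xi^j=\xi^{23}+\xi^{i+4}, &&\theta(\xi^{16i+4j}+\xi^{4i+16j})=\xi^j+\xi^{i+2},\\
F_3:&\quad \xi^j=\xi^{19}+\xi^{i+4}, &&\theta(\xi^{2i+j}+\xi^{i+2j})=\xi^{4j}+\xi^{4i+1}.
\end{aligned}$$
So only $F_1$ with $\theta=1$ can be APN.

## VI. Order 17

**Proposition 11.** *No quadratic APN function of $\mathbb F_2^{10}$ has a self-equivalence of order 17.*

By Propositions 8 and 9, we may take $V=W=\mathbb F_{256}\oplus Z$ with $\dim Z=2$, where $\mathbb F_{256}$ has weight 1. Write $\bar x=x^{16}$ and $N(x)=x\bar x$. In this section $\operatorname{Tr}$ is the trace from $\mathbb F_{16}$ to $\mathbb F_2$. Also $\gamma^4=\gamma+1$ and $\omega=\gamma^5$.

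### A. A normal form

By Lemma 4 and (1),
$$\beta\bigl((x,z),(y,w)\bigr)=\bigl(a(x^2\bar y+\bar xy^2)+xL(w)+yL(z),\;\;h(x\bar y+\bar xy)+Q(z,w)\bigr).$$
Here $L\colon Z\to\mathbb F_{256}$ and $h\colon\mathbb F_{16}\to Z$ are $\mathbb F_2$-linear, and $Q$ is alternating with values in $Z$.

We have $a\neq0$, since otherwise $\beta$ vanishes on $\mathbb F_{16}$. We scale so that $a=1$. The APN property also makes $L$ injective and $Q$ nonzero. We identify the input space $Z$ with $L(Z)=\{0,z_1,z_2,z_3\}\subset\mathbb F_{256}$.

Put $K=\ker h$. The substitution $(x,z)\mapsto(\lambda x,N(\lambda)z)$ lets us multiply $K$ by any element of $\mathbb F_{16}^*$. We may also apply field automorphisms. Define
$$\tau_i=z_i+\bar z_i,\qquad N_i=N(z_i),\qquad m_i=\tau_i+\sqrt{N_i},\qquad b=m_1+m_2+m_3.$$
For $i\ne j$ we have $\tau_jz_i+\tau_iz_j=z_i\bar z_j+\bar z_iz_j=b^2$. Taking norms and then square roots gives
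$$\tau_jm_i+\tau_im_j=b^2+b\sqrt{\tau_i\tau_j}.\tag{4}$$

### B. Two families of planes

**Lemma 12.** *We have $\tau_i\ne0$ and $\operatorname{Tr}(m_i/\tau_i)=1$. Moreover, $\operatorname{Tr}(m_i/s)=0$ for all $s\in K\setminus\{0,\tau_i\}$.*

*Proof.* Drop the index. Let $\nu=N(x)$, which can be any element of $\mathbb F_{16}^*$. The plane spanned by $(x,0)$ and $(xt,z)$ is a zero plane if
$$\nu(\bar t+t^2)=z\qquad\text{and}\qquad\nu(t+\bar t)\in K.$$
If $z\in\mathbb F_{16}$, any $t\in\mathbb F_{16}\setminus\mathbb F_2$ gives a solution. So $\tau\ne0$. The polynomial $X^2+X+N(z)/\tau^2$ has the root $z/\tau\notin\mathbb F_{16}$. Hence $\operatorname{Tr}(m/\tau)=1$.

Now let $s\in K\setminus\{0,\tau\}$. Put $\sigma=1+\tau/s$, $\nu=s/\sigma$ and $t=\sigma z/\tau+u$, with $u\in\mathbb F_{16}$. Then $\nu(t+\bar t)=s$. The other condition becomes
$$u^2+u=\sigma+\sigma^2N(z)/\tau^2.$$
The right side has trace $\operatorname{Tr}(\sigma m/\tau)=1+\operatorname{Tr}(m/s)$. There can be no solution, so $\operatorname{Tr}(m/s)=0$. ∎

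Call $s\in\mathbb F_{16}$ *attained* if there are $k\in\mathbb F_{16}^*$ and $p_1,p_2,p_3\in\mathbb F_{16}$, with $p_1+p_2+p_3=0$, such that
$$p_i^2+\tau_ip_i+N_i=k(p_i+s)\qquad(i=1,2,3).\tag{5}$$
The left side is $N(z_i+p_i)$.

**Lemma 13.** *If $s$ is attained, then $h(s)\ne Q(z_1,z_2)$. If $\tau_i\ne b$, then $\tau_i$ is attained.*

*Proof.* Choose $\lambda$ with $N(\lambda)=1/k$, and put $x_i=\lambda(z_i+p_i)$. Then $N(x_i)=p_i+s$, and so $x_1\bar x_2+\bar x_1x_2=\sum_iN(x_i)=s$. It follows that
$$x_1^2\bar x_2+\bar x_1x_2^2=x_1(s+N(x_2))+x_2(s+N(x_1))=x_1p_2+x_2p_1.$$
Hence $\beta((x_1,z_1),(x_2,z_2))=(0,\,h(s)+Q(z_1,z_2))$. This proves the first claim.

For the second, let $s=\tau_1\ne b$. For $j=2,3$, put
$$u=\frac{\tau_1(\tau_1^2+b^2)}{\tau_2\tau_3},\quad p_1=u+\tau_1,\quad k=\frac{N(z_1+p_1)}u,\quad p_j=k+\frac{\tau_jp_1+b^2}{\tau_1}.$$
The $p_i$ add up to zero, and (5) holds for $i=1$. Also $z_j+p_j=k+\tau_j(z_1+p_1)/\tau_1$. Its norm is $k(k+\tau_j+u\tau_j^2/\tau_1^2)$. By the choice of $u$, this equals $k(p_j+\tau_1)$. ∎

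### C. Proof of Proposition 11

By Lemma 12, a subset of $K\setminus\{0\}$ whose inverses add up to zero contains no $\tau_i$. Both $\mathbb F_4^*$ and $\{1,\gamma,\gamma^2,\gamma^4,\gamma^8\}$ have inverses that add up to zero. Together they cover the nonzero elements of $\ker\operatorname{Tr}$.

If $\dim K\ge3$, we may scale so that $K\supseteq\ker\operatorname{Tr}$. Then the plane $\{0,\tau_1,\tau_2,\tau_3\}$ meets a hyperplane only in $0$, which is impossible. So $\dim K=2$, and $h$ is onto. By Lemma 13, it suffices to find an attained element in each of the three nonzero cosets of $K$.

Up to scaling and automorphisms, $K=\mathbb F_4$ or $K=\{0,1,\gamma,\gamma^4\}$.

Suppose that $K=\mathbb F_4$. Then no $\tau_i$ lies in $K$, so the $\tau_i$ represent the three cosets. Lemma 12 gives $m_i\in\mathbb F_4$, so $b\in K$. Thus all $\tau_i$ are attained.

Now let $K=\{0,1,\gamma,\gamma^4\}$. Solving the linear conditions of Lemma 12 gives the following possibilities.

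| $\tau_i$ | outside $K$ | $1$ | $\gamma$ | $\gamma^4$ |
|---|---|---|---|---|
| $m_i$ | $\omega$ | $\gamma^6,\gamma^9$ | $\gamma^4,\gamma^8$ | $\gamma,\gamma^2$ |

The automorphism $x\mapsto x^4$ preserves $K$. It exchanges $\gamma$ with $\gamma^4$, and $\gamma^6$ with $\gamma^9$.

*No $\tau_i$ lies in $K$.* Then $m_i=b=\omega$. Since $\operatorname{Tr}(m_i/\tau_i)=1$, no $\tau_i$ equals $b$. Again all $\tau_i$ are attained, and they represent the three cosets.

*Only $\tau_1$ lies in $K$.* Then $b=m_1$. We may assume that $(\tau_1,b)$ is $(1,\gamma^6)$, $(\gamma,\gamma^8)$ or $(\gamma,\gamma^4)$. Equation (4) for the indices $2,3$ gives $\tau_2\tau_3=\gamma$, $\gamma^6$ or $\gamma^5$, respectively. We also have $\tau_2+\tau_3=\tau_1$. The first two cases give configurations I and II of Table IV. The third is impossible, since $\operatorname{Tr}(\gamma^5/\gamma^2)=1$.

*All $\tau_i$ lie in $K$.* We may assume $(\tau_1,\tau_2,\tau_3)=(1,\gamma,\gamma^4)$ and $m_1=\gamma^6$. Then $b\in\{\gamma^7,\gamma^{13}\}$. Equation (4) reads $\gamma^7+m_2=b^2+\gamma^8b$. Its only solution is $m_2=\gamma^4$, $b=\gamma^7$. This is configuration III.

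**Table IV.** Solutions of (5) in the three configurations.

| | $(\tau_1,\tau_2,\tau_3)$ | $(N_1,N_2,N_3)$ | $s$ | $k$ | $(p_1,p_2,p_3)$ |
|---|---|---|---|---|---|
| I | $(1,\gamma^7,\gamma^9)$ | $(\gamma^{11},\gamma^{11},\gamma^{12})$ | $\gamma^2$ | $\gamma^9$ | $(0,1,1)$ |
| | | | $\gamma^6$ | $\gamma^6$ | $(\gamma^{11},\gamma^3,\gamma^5)$ |
| II | $(\gamma,\gamma^{14},\gamma^7)$ | $(\gamma^5,\gamma^9,\gamma^{11})$ | $\gamma^8$ | $\gamma^3$ | $(\gamma^{14},\gamma^{14},0)$ |
| | | | $\gamma^6$ | $\gamma$ | $(\gamma^{14},\gamma,\gamma^7)$ |
| III | $(1,\gamma,\gamma^4)$ | $(\gamma^{11},1,\gamma^5)$ | $\gamma^5$ | $1$ | $(\gamma^9,\gamma^3,\gamma)$ |
| | | | $\gamma^6$ | $\gamma^5$ | $(\gamma^{10},\gamma^{14},\gamma^{11})$ |
| | | | $\gamma^7$ | $\gamma^3$ | $(\gamma^6,\gamma^8,\gamma^{14})$ |

In configurations I and II, Lemma 13 shows that $\gamma^7$ is attained as well. The three cosets are $K+\gamma^2=\{\gamma^2,\gamma^5,\gamma^8,\gamma^{10}\}$, $K+\gamma^6$ and $K+\gamma^7$. So each contains an attained element in every configuration. ∎

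## VII. Results

*Proof of Theorem 2.* By Propositions 7, 8, 9 and 11, either the type is 24, 47, 64, 73 or 129, or $p=31$ and $Z=0$. In the last case, Section V gives type 176 or one of the five listed functions.

All five have binary coefficients. So they commute with $X\mapsto X^4$ on $\mathbb F_{1024}$, or with $(x,y)\mapsto(x^2,y^2)$ on $\mathbb F_{32}^2$. Both maps have order five and a fixed space of dimension two. This is type 73. ∎

We now state what we take from [2] without proof.

**Computational input** [2, Secs. V, VI and VIII].

- Type 47 contains no APN function.
- Types 73 and 176 contain 24 and 11 EA-classes. Their union consists of the 29 classes of Theorem 1.
- Types 24 and 129 contain three and four EA-classes, all of which occur in type 73.

*Proof of Theorem 1, given this input.* Let $F$ have a self-equivalence of prime order and of a type other than 64. By Theorem 2, it has one of type 24, 47, 73, 129 or 176. So it lies in one of the 29 classes. Each of these occurs in type 73 or type 176. ∎

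## VIII. Conclusion

The classification no longer needs the list of 299 types or any exclusion certificate. Nor does it need the searches in types 116, 132, 170, 171, 175, 180, 198, 207, 208, 209, 231, 235 and 255, or the equivalence tests on their 1,661,569 leaves.

A proof of Theorem 1 without a computer remains open. It would have to handle types 24, 47, 73, 129 and 176. Type 47 is the natural next target, since it is the only empty type that still depends on a search.

## Appendix: Field Tables

An integer stands for the polynomial in $\xi$ or $\gamma$ given by its binary digits. Addition is bitwise exclusive or.

The powers $\xi^0,\dots,\xi^{30}$ are

1, 2, 4, 8, 16, 5, 10, 20, 13, 26, 17, 7, 14, 28, 29, 31, 27, 19, 3, 6, 12, 24, 21, 15, 30, 25, 23, 11, 22, 9, 18.

The powers $\gamma^0,\dots,\gamma^{14}$ are

1, 2, 4, 8, 3, 6, 12, 11, 5, 10, 7, 14, 15, 13, 9.

An element of $\mathbb F_{16}$ has trace 1 exactly when its integer is at least 8.

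## References

[1] K. Nyberg, "Differentially uniform mappings for cryptography," in *EUROCRYPT '93*, LNCS 765, pp. 55–64.

[2] E. Bellini, "Quadratic APN functions of $\mathbb F_2^{10}$ with a self-equivalence of prime order," arXiv:2611.18358, 2026.

[3] C. Beierle, M. Brinkmann, and G. Leander, "Linearly self-equivalent APN permutations in small dimension," *IEEE Trans. Inf. Theory*, vol. 67, pp. 4863–4875, 2021.

[4] C. Beierle and G. Leander, "New instances of quadratic APN functions," *IEEE Trans. Inf. Theory*, vol. 68, pp. 670–678, 2022.

[5] C. Carlet, "Relating three nonlinearity parameters of vectorial functions and building APN functions from bent functions," *Des. Codes Cryptogr.*, vol. 59, 2011.

[6] F. Göloğlu and L. Kölsch, "Equivalences of biprojective almost perfect nonlinear functions," *Comb. Theory*, vol. 5, no. 3, 2025.

[7] C. Shi, L. Qu, and K. Li, "The APN property of two families of functions over $\mathbb F_{2^n}$ from the switching construction," arXiv:2611.05014, 2026.

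[8] M. Calderini, "Removing the condition $3\nmid m$ from bivariate APN families," arXiv:2612.15617, 2026.

[9] F. Göloğlu, "Classification of $(q,q)$-biprojective APN functions," *IEEE Trans. Inf. Theory*, vol. 69, 2023; arXiv:2206.00958.

[10] Y. Edel, "Quadratic APN functions as subspaces of alternating bilinear forms," in *Proc. Contact Forum Coding Theory and Cryptography III*, 2009.

[11] N. Katz, "Une formule de congruence pour la fonction $\zeta$," SGA 7 II, Exp. XXII, Lecture Notes in Math. 340, 1973.

[12] H. Crapo and G.-C. Rota, *On the Foundations of Combinatorial Theory: Combinatorial Geometries*. MIT Press, 1970.

[13] R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed. Cambridge Univ. Press, 1997.
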